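\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\CD}{\mathcal{CD}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\gap}{\mathrm{gap}}

\title{Integrality Gaps of Hypergraph Matchings\\ and Clique Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2001, Haxell and R\"odl proved that the integer and fractional packing numbers of a fixed graph in an $n$-vertex graph differ by $o(n^2)$. Balogh, He, Krueger, Nguyen, and Wigal extended this to clique decompositions and conjectured the same for clique covers. We show that both theorems come from an inequality that holds in every hypergraph, with no assumption on density, degrees, or co-degrees. If the fractional matching number of a $k$-uniform hypergraph exceeds its matching number $\nu$ by $\ep\nu$, then the hypergraph has a matching of size $\ep^{k-1+o(1)}\nu$ that is induced in a suitable weak sense. The exponent $k-1$ is best possible. It follows that the Haxell--R\"odl theorem for triangles is polynomially equivalent to the Ruzsa--Szemer\'edi theorem, that the same is true for simplices in every uniformity, and that integer and fractional clique packings agree asymptotically in all subgraphs of sparse random graphs. We also extend the theorem on clique decompositions to all cost vectors, and we disprove the conjecture on clique covers. Our proof combines linear programming duality with a nibble whose errors are corrected on several scales.
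\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$k$-graph} is a finite $k$-uniform hypergraph. A \emph{matching} in a hypergraph $\cH$ is a set of pairwise disjoint edges, and $\nu(\cH)$ is the largest size of a matching. A \emph{fractional matching} is a function $x:E(\cH)\to\R_{\ge0}$ for which the \emph{load} $x(v)=\sum_{e\ni v}x_e$ of every vertex is at most $1$, and $\nu^*(\cH)$ is the largest value of $\sum_e x_e$. We call $\nu^*(\cH)-\nu(\cH)$ the \emph{integrality gap} of $\cH$. For $r$-graphs $F$ and $G$, where $F$ has no isolated vertices, let $\cH_F(G)$ be the hypergraph whose vertices are the edges of $G$ and whose edges are the edge sets of the copies of $F$ in $G$. Its matchings are the \emph{$F$-packings} of $G$, and we write $\nu_F(G)$ and $\nu_F^*(G)$ for its two matching numbers.

Many extremal problems on packings and decompositions are solved by treating the fractional problem first and then rounding. This raises a basic question: what must a hypergraph contain if rounding fails? F\"uredi~\cite{Furedi} proved that $\nu^*\le(k-1+1/k)\nu$ for all $k$-graphs, and projective planes attain this bound. At the other extreme, the nibble method~\cite{Rodl,FR}, in the form given by Kahn~\cite{Kahn}, rounds a fractional matching with negligible loss, provided that every pair of vertices carries little weight. For packings in dense graphs, no such proviso is needed.

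\begin{theorem}[Haxell and R\"odl~\cite{HR} for $r=2$; R\"odl, Schacht, Siggers, and Tokushige~\cite{RSST}]\label{thm:HR}
For a fixed $r$-graph $F$, every $n$-vertex $r$-graph $G$ satisfies $\nu_F^*(G)-\nu_F(G)=o(n^r)$.
\end{theorem}

Yuster~\cite{Yuster} gave a shorter proof for graphs and extended the result to families. All of these proofs apply a regularity lemma to $G$, so they depend on $G$ being dense and do not apply to general matching problems.

For matchings in graphs, the question has a classical answer. Some optimal fractional matching is supported on disjoint edges and odd cycles, with weight $1/2$ along the cycles. Choose one with the fewest cycles. No edge joins two of the cycles, since their union would then have a perfect matching. One edge from each cycle therefore gives an induced matching of size at least $2(\nu^*-\nu)$.

Our main result extends this to all hypergraphs. An \emph{ordered matching} in a $k$-graph $\cH$ is a matching in which the vertices of each edge are numbered from $1$ to $k$. An edge $\{v_1,\dots,v_k\}$ of $\cH$ \emph{crosses} the ordered matching if there are $k$ distinct matching edges $e_1,\dots,e_k$ such that $v_i$ is the $i$th vertex of $e_i$ for every $i$. The ordered matching is \emph{cross-free} if no edge crosses it. Let $\rho(\cH)$ be the largest size of a cross-free ordered matching.

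\begin{theorem}\label{thm:main}
Let $k\ge3$ and $0<\alpha<\frac1{k-1}$. There is a constant $C=C(k,\alpha)$ such that every $k$-graph $\cH$ satisfies
\[ \nu^*(\cH)-\nu(\cH)\le C\,\nu(\cH)^{1-\alpha}\rho(\cH)^{\alpha}. \]
No such constant exists when $\alpha>\frac1{k-1}$.
\end{theorem}

Thus a gap of $\ep\nu$ forces a cross-free matching of size $\ep^{k-1+o(1)}\nu$, where $o(1)$ tends to $0$ with $\ep$. The number of vertices plays no role. For instance, Lov\'asz~\cite{Lovasz} proved that a $k$-partite $k$-graph has a vertex cover of size at most $k\nu^*/2$. By Theorem~\ref{thm:main}, the bound $(k-1)\nu$ conjectured by Ryser holds whenever $\rho/\nu$ is smaller than a positive constant depending only on $k$.

Large cross-free matchings are exactly the kind of configuration that removal lemmas forbid, so Theorem~\ref{thm:main} turns removal lemmas into rounding theorems. For triangles, and more generally for the \emph{simplex} $K_{r+1}^{(r)}$, the implication can be reversed. Let $\rs_r(n)$ be the largest number of simplices in an $n$-vertex $r$-graph in which each edge lies in exactly one simplex. Ruzsa and Szemer\'edi~\cite{RS} proved that $\rs_2(n)$ is both $o(n^2)$ and $n^{2-o(1)}$, and Fox~\cite{Fox} improved their upper bound. Let $\gap_r(n)$ be the maximum of $\nu_F^*(G)-\nu_F(G)$ over $n$-vertex $r$-graphs $G$, where $F$ is the simplex. Yuster~\cite{Yuster} asked whether $\gap_2(n)=O(n^{3/2})$, and Balogh, He, Krueger, Nguyen, and Wigal~\cite{BHKNW} showed that in fact $\gap_2(n)=n^{2-o(1)}$. We prove that the two normalized functions determine each other up to a power.

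\begin{theorem}\label{thm:RS}
Let $r\ge2$ and $0<\alpha<1/r$. There are $c,C>0$ such that for all $n\ge3(r+1)$,
\[ c\,\frac{\rs_r(n)}{n^r}\ \le\ \frac{\gap_r(n)}{n^r}\ \le\ C\left(\frac{\rs_r(n)}{n^r}\right)^{\alpha}. \]
\end{theorem}

Because its error is relative to $\nu$, Theorem~\ref{thm:main} also applies to sparse graphs, for which Theorem~\ref{thm:HR} says nothing.

\begin{theorem}\label{thm:sparse}
For every $s\ge3$ and $\ep>0$ there is a constant $C$ with the following property. If $p\ge Cn^{-2/(s+1)}$, then with probability tending to $1$, every subgraph $G$ of the random graph $G(n,p)$ satisfies
\[ \nu^*_{K_s}(G)-\nu_{K_s}(G)\le\ep pn^2. \]
\end{theorem}

Krivelevich~\cite{Kriv} showed that $2\nu^*_{K_3}(G)$ edges suffice to meet all triangles of a graph $G$. Hence, when $p\sqrt n\to\infty$, Tuza's conjectured bound $2\nu_{K_3}(G)$ holds up to $o(pn^2)$ for all subgraphs of $G(n,p)$ at once. Proposition~\ref{prop:groups} gives a further application, with a power saving, to zero-sum triples in vector spaces.

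We next turn to the problems that motivated this work. A \emph{$t$-clique decomposition} of a graph $G$ is a family of cliques such that each $t$-vertex clique of $G$ lies in exactly one member. In a \emph{$t$-clique cover}, each lies in at least one member. Given a \emph{cost vector} $\bc=(c_i)$, which charges $c_i\in[0,\infty]$ for an $i$-vertex clique, let $\CD_t(G,\bc)$ be the least total cost of a $t$-clique decomposition. Let $\CC_t(G)$ be the least size of a $t$-clique cover. The fractional relaxations of these parameters are denoted by $\CD_t^*(G,\bc)$ and $\CC_t^*(G)$.

Balogh, He, Krueger, Nguyen, and Wigal~\cite{BHKNW} used these relaxations to prove asymptotic forms of conjectures of Erd\H{o}s and of Dau, Milenkovic, and Puleo. Zhang~\cite{Zhang} then proved both conjectures for large $n$. It is shown in~\cite[Theorem~1.10]{BHKNW} that $\CD_t(G,\bc)-\CD_t^*(G,\bc)=o(n^t)$ if $c_i\ge1$ and $c_{i+1}-c_i\le c_t$ for all $i\ge t$. The examples there have gap $n^{2-o(1)}$. We remove both conditions on the costs and show that the exponent $t$ is correct.

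\begin{theorem}\label{thm:decomp}
Fix $t\ge2$ and a cost vector $\bc$ with $c_t<\infty$.
\begin{enumerate}[(i)]
\item Every $n$-vertex graph $G$ satisfies $\CD_t(G,\bc)-\CD_t^*(G,\bc)=o(n^t)$.
\item If $c_{t+1}<(t+1)c_t$, then there are $n$-vertex graphs for which this difference is $n^{t-o(1)}$.
\end{enumerate}
\end{theorem}

The corresponding statement for covers was left open.

\begin{conjecture}[Balogh, He, Krueger, Nguyen, and Wigal~{\cite[Conjecture~5.2]{BHKNW}}]\label{conj:cover}
For fixed $t$, every $n$-vertex graph $G$ satisfies $\CC_t(G)-\CC_t^*(G)=o(n^t)$.
\end{conjecture}

For covers, the obstruction in Theorem~\ref{thm:main} does occur in dense graphs, and a short construction refutes the conjecture.

\begin{theorem}\label{thm:cover}
For every fixed $t\ge2$, there are $n$-vertex graphs $G$ with
\[ \CC_t(G)-\CC_t^*(G)\ge\left(\frac1{10}-o(1)\right)\left(\frac nt\right)^t. \]
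\end{theorem}

We do not know whether Theorem~\ref{thm:main} holds at the endpoint $\alpha=1/(k-1)$, or whether $\gap_r(n)=O(\rs_r(n))$. Our results also leave open the small cases of the two conjectures treated by Zhang.

\subsection{Proof framework}\label{sec:framework}

To handle cliques of several sizes and costs, we work with weights. Fix $k\ge3$ and $w_1,\dots,w_\ell\in(0,1]$. A \emph{layered hypergraph} is a hypergraph $\cH$ whose edges are partitioned into \emph{layers} $\cH_1,\dots,\cH_\ell$, where $\cH_i$ is a $k_i$-graph with $2\le k_i\le k$, and each edge $e$ of $\cH_i$ has weight $w(e)=w_i$. The weight of a matching $M$ is $w(M)=\sum_{e\in M}w(e)$, and that of a fractional matching $x$ is $w(x)=\sum_e w(e)x_e$. Let $\nu_w(\cH)$ and $\nu_w^*(\cH)$ be the respective maxima, and put $\rho(\cH)=\max_i\rho(\cH_i)$. Passing to an induced subhypergraph $\cH[U]$ does not increase $\rho$.

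A maximal matching has at most $\nu_w(\cH)/\min_i w_i$ edges, and its vertices meet every edge. Consequently
\begin{equation}\label{eq:trivial}
\nu_w^*(\cH)=O(\nu_w(\cH)).
\end{equation}
In this subsection and in Section~\ref{sec:spread}, implicit constants may depend on $k$, $\alpha$, and $w_1,\dots,w_\ell$. The inequality in Theorem~\ref{thm:main} is the one-layer case of the following result.

\begin{theorem}\label{thm:weighted}
If $0<\alpha<1/(k-1)$, then every layered hypergraph $\cH$ satisfies
\[ \nu_w^*(\cH)-\nu_w(\cH)=O\big(\nu_w(\cH)^{1-\alpha}\rho(\cH)^\alpha\big). \]
\end{theorem}

The proof has two ingredients. For distinct vertices $u$ and $v$, write $x(uv)=\sum_{e\supseteq\{u,v\}}x_e$, and call $x$ \emph{$\eta$-spread} if $x(uv)\le\eta$ for all such pairs. The first ingredient says that a hypergraph with small $\rho$ has a nearly optimal fractional matching that is spread. It is proved by duality, and it takes the place of the regularity lemma.

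\begin{theorem}\label{thm:spread}
Let $\cH$ be a layered hypergraph with $\nu=\nu_w(\cH)>0$ and $\rho(\cH)\le R$. For every $0<\eta\le1$ there is an $\eta$-spread fractional matching $x$ with
\[ \nu_w^*(\cH)-w(x)=O\left(\nu\left(\frac{R}{\eta\nu}\right)^{1/(k-1)}\right). \]
\end{theorem}

The second ingredient is one step of a nibble~\cite{Rodl,FR}. Deleting a random matching disturbs the loads of an $\eta$-spread fractional matching by about $\sqrt\eta$. It would be too costly to make $\eta$ so small that this error can be ignored. Instead, we cancel the error with a small multiple of a second fractional matching, which is more spread. We cancel the new error with a smaller multiple of a third, and so on. This is related in spirit to regularity boosting and iterative absorption, as used by Glock, K\"uhn, Lo, and Osthus~\cite{GKLO}.

\begin{theorem}\label{thm:bite}
For every integer $m\ge1$ there is $\beta_0=\beta_0(k,m)>0$ such that the following holds for $0<\beta\le\beta_0$. Put $\gamma_j=\beta^j$ for $1\le j\le m$, and $\gamma_0=1-\sum_{j=1}^m\gamma_j$. Let $x^0,\dots,x^m$ be fractional matchings of a layered hypergraph $\cH$, where $x^j$ is $\beta^{2j+3}$-spread. Then there is a random matching $M$, with set $U$ of uncovered vertices, such that
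\[ \E\,w(M)\ge\frac{w(x^0)}{4k}\qquad\text{and}\qquad \E\big[w(M)+\nu_w^*(\cH[U])\big]\ge(1-2\beta^{m+1})\sum_{j=0}^m\gamma_j\,w(x^j). \]
\end{theorem}

A nibble usually has to maintain pseudorandomness from one step to the next. Here the bound on $\rho$ passes to $\cH[U]$ automatically, so we can solve the linear program afresh after each step.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
We may assume that $\cH$ has an edge, so that $R=\rho(\cH)\ge1$. Let $C\ge0$ be the least number such that
\begin{equation}\label{eq:best}
\nu_w^*(\cH')\le\nu_w(\cH')+C\,\nu_w(\cH')^{1-\alpha}R^\alpha
\end{equation}
for every induced subhypergraph $\cH'$ of $\cH$. We must show that $C=O(1)$. Choose $\cH'$ with at least one edge for which \eqref{eq:best} is an equality. Write $\nu=\nu_w(\cH')$, $\nu^*=\nu_w^*(\cH')$, and $D=\nu^{1-\alpha}R^\alpha$, so that $\nu^*=\nu+CD$. If $R/\nu$ exceeds a fixed positive constant, then $C=O(1)$ by \eqref{eq:trivial}. We may therefore assume that $R/\nu$ is sufficiently small.

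Fix $m$ with $(1-2/m)/(k-1)\ge\alpha$, and set $\ep=(R/\nu)^{1/(k-1)}$ and $\beta=\ep^{1/m}$. Then $\beta\le\beta_0(k,m)$ and $\nu\ep\beta^{-2}\le D$. Since $k-1\ge2$, Theorem~\ref{thm:spread} gives, for each $0\le j\le m$, a $\beta^{2j+3}$-spread fractional matching $x^j$ of $\cH'$ with
\[ \nu^*-w(x^j)=O\big(\nu\ep\beta^{-(2j+3)/(k-1)}\big)=O(D\beta^{-j}). \]
As $\gamma_j\le\beta^j$ and $\sum_j\gamma_j=1$, we get $\sum_j\gamma_jw(x^j)\ge\nu^*-O(D)$. Also $w(x^0)\ge\nu/2$, because $D/\nu$ is small, and $\beta^{m+1}\nu^*=O(\ep\nu)=O(D)$. Theorem~\ref{thm:bite} now provides a random matching $M$ of $\cH'$ with
\[ \E\,w(M)\ge\frac{\nu}{8k}\qquad\text{and}\qquad \E\big[w(M)+\nu_w^*(\cH'[U])\big]\ge\nu^*-O(D). \]

In every outcome, $\nu_w(\cH'[U])\le\nu-w(M)$. Applying \eqref{eq:best} to $\cH'[U]$ and then Jensen's inequality, we obtain
\[ \nu+CD-O(D)\le\nu+CR^\alpha\,\E\big[(\nu-w(M))^{1-\alpha}\big]\le\nu+\left(1-\frac1{8k}\right)^{1-\alpha}CD. \]
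Hence $C=O(1)$.
\end{proof}

Sections~\ref{sec:spread} and~\ref{sec:bite} contain the proofs of Theorems~\ref{thm:spread} and~\ref{thm:bite}. In Section~\ref{sec:gaps} we derive the upper bounds for packings and decompositions. We then give the constructions, including the one that shows the exponent in Theorem~\ref{thm:main} to be optimal.

\section{Duality: proof of Theorem~\ref{thm:spread}}\label{sec:spread}

Let $x$ maximize $w(x)$ over all $\eta$-spread fractional matchings of $\cH$. This is a feasible and bounded linear program. Its dual has a variable $y_v\ge0$ for each vertex and a variable $z_{uv}\ge0$ for each pair. Writing $y(e)=\sum_{v\in e}y_v$, the dual is
\[
\begin{array}{rl}
\text{minimize} & \displaystyle\sum_v y_v+\eta\sum_{\{u,v\}}z_{uv}\\[3mm]
\text{subject to} & \displaystyle y(e)+\sum_{\{u,v\}\subseteq e}z_{uv}\ge w(e)\quad\text{for every edge }e.
\end{array}
\]
Fix an optimal dual solution $(y,z)$. By strong duality, $\sum_v y_v\le w(x)$.

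Let $\Gamma$ be the graph formed by the pairs with $x(uv)=\eta$. Since $\sum_{u\ne v}x(uv)\le k-1$ for every $v$, the maximum degree of $\Gamma$ is at most $(k-1)/\eta$. By complementary slackness, $z$ vanishes outside $\Gamma$. Therefore
\begin{equation}\label{eq:feasible}
y(e)\ge w(e)\quad\text{for every edge $e$ that contains no pair of $\Gamma$.}
\end{equation}
We will increase $y$ slightly so that this inequality holds for all edges. Call an edge $e$ \emph{$s$-deficient} if $y(e)<w(e)-s$.

\begin{lemma}\label{lem:deficient}
For $0<s\le1$, every matching of $s$-deficient edges has size at most $\ell k^2(2k/s)^{k-1}R/\eta$.
\end{lemma}

\begin{proof}
Let $M$ be such a matching, and number the vertices of each of its edges arbitrarily. The \emph{type} of an edge $(v_1,\dots,v_{k_i})$ of $M$ in the layer $\cH_i$ consists of the index $i$ and the integers $\lfloor ky_{v_j}/s\rfloor$ for $1\le j<k_i$. Note that the last vertex is not recorded. Every vertex of a deficient edge has $y_v<1$, so there are at most $\ell(2k/s)^{k-1}$ types. Let $M'\subseteq M$ consist of the edges of a most frequent type, and let $\cH_i$ be their layer.

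Join two edges of $M'$ if some pair of $\Gamma$ has one vertex in each. The resulting graph has maximum degree at most $k(k-1)/\eta\le k^2/\eta-1$, so it has an independent set $M''$ with $|M''|\ge\eta|M'|/k^2$.

Suppose that an edge $f$ of $\cH_i$ crosses $M''$, and let $e\in M''$ be the edge that supplies its last vertex. For $j<k_i$, the values of $y$ at the $j$th vertices of $e$ and $f$ differ by less than $s/k$. Hence
\[ y(f)<y(e)+s<w(e)=w(f). \]
However, the vertices of $f$ lie in distinct edges of $M''$, so $f$ contains no pair of $\Gamma$. This contradicts \eqref{eq:feasible}. Thus $M''$ is cross-free in $\cH_i$, which gives $|M''|\le R$ and proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Put $s_0=(R/(\eta\nu))^{1/(k-1)}$ and $s_j=2^js_0$. Let $X$ be the vertex set of a maximal matching of $\cH$, so that $|X|=O(\nu)$. For each $j\ge0$ with $s_j\le1$, let $X_j$ be the vertex set of a maximal matching of $s_j$-deficient edges. By Lemma~\ref{lem:deficient},
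\[ |X_j|=O\big(R\eta^{-1}s_j^{-(k-1)}\big)=O\big(2^{-(k-1)j}\nu\big). \]
Define
\[ y'=y+s_0\one_X+\sum_{j\ge0:\ s_j\le1}s_{j+1}\one_{X_j}. \]
Consider an edge $e$, and let $d=w(e)-y(e)\le1$. If $d\le s_0$, then $y'(e)\ge w(e)$ because $e$ meets $X$. Otherwise $s_j<d\le s_{j+1}$ for some $j\ge0$. Then $e$ is $s_j$-deficient and meets $X_j$, so again $y'(e)\ge w(e)$. By weak duality and $k\ge3$,
\[ \nu_w^*(\cH)\le\sum_v y'_v\le w(x)+O(s_0\nu)\sum_{j\ge0}2^{-(k-2)j}=w(x)+O(s_0\nu).\qedhere \]
\end{proof}

\section{The corrected nibble: proof of Theorem~\ref{thm:bite}}\label{sec:bite}

In this section, implicit constants depend only on $k$ and $m$, and $\beta$ is sufficiently small in terms of these two numbers. Let $V=V(\cH)$. We define $M$ in Section~\ref{sec:random} and show that functions of $U$ are concentrated. In Section~\ref{sec:correct} we build a fractional matching on $U$ in $m+1$ levels.

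\subsection{The random matching}\label{sec:random}

Mark each edge $e$ of $\cH$ independently with probability $p_e=x^0_e/(2k)$. Let $M$ be the set of marked edges that meet no other marked edge, and let $U=V\setminus V(M)$. For every set $S$ of at most $k$ vertices,
\begin{equation}\label{eq:half}
\sum_{f:\ f\cap S\ne\emptyset}p_f\le\frac12.
\end{equation}
It follows that
\begin{equation}\label{eq:probs}
\pi_e:=\pr(e\in M)\in[p_e/2,\,p_e]\qquad\text{and}\qquad q_S:=\pr(S\subseteq U)\ge\frac12.
\end{equation}
In particular $\E\,w(M)\ge w(x^0)/(4k)$, which is the first assertion of Theorem~\ref{thm:bite}. We write $q_v$ for $q_{\{v\}}$, so that $q_v=1-\sum_{e\ni v}\pi_e$.

We use the following exponential form of the Efron--Stein inequality.

\begin{theorem}[Boucheron, Lugosi, and Massart~\cite{BLM}]\label{thm:BLM}
Let $Z$ be a function of independent random variables $\xi=(\xi_1,\dots,\xi_N)$, and let $Z^{(i)}$ be its value after $\xi_i$ is replaced by an independent copy. If $\sum_i\E[(Z-Z^{(i)})^2\mid\xi]\le\sigma^2$ always holds, then $\pr(|Z-\E Z|>a)\le2\exp(-a^2/(4\sigma^2))$ for every $a>0$.
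\end{theorem}

\begin{lemma}\label{lem:conc}
Let $F:2^V\to\R$ satisfy $|F(S)-F(S\triangle\{u\})|\le b_u$ for all $S\subseteq V$ and $u\in V$. Then for every $a>0$,
\[ \pr\big(|F(U)-\E F(U)|>a\big)\le2\exp\left(-\frac{a^2}{24k^2\sum_u b_u^2}\right). \]
\end{lemma}

\begin{proof}
Fix an outcome of the marking. For an edge $f$, let $S_f$ be the set of vertices that enter or leave $U$ when the status of $f$, marked or unmarked, is switched. Marking $f$ can add only $f$ to $M$, and it can remove only the at most $k$ edges of $M$ that meet $f$. Unmarking reverses such a change. Thus $|S_f|\le k(k+1)\le2k^2$.

Let $\varphi_f$ be the probability that resampling switches $f$. Then $\varphi_f=p_f$ if $f$ is unmarked, and $\varphi_f\le1$ otherwise. We claim that every vertex $u$ satisfies
\begin{equation}\label{eq:three}
\sum_{f:\ u\in S_f}\varphi_f\le3.
\end{equation}
Suppose first that $u$ lies in an edge $g\in M$. Then $u\in S_f$ only if $f=g$ or $f$ is an unmarked edge meeting $g$. By \eqref{eq:half}, the sum is at most $3/2$.

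Suppose next that $u\in U$ and $u\in S_f$. After the switch, $u$ lies in a marked edge $g$ that meets no other marked edge. If $f$ was unmarked, then $g=f$, and such edges $f$ contribute at most $1/2$. If $f$ was marked, then $g$ was also marked, and $f$ was the only other marked edge meeting $g$. In this case at most two marked edges contain $u$, and $g$ determines $f$, so such edges $f$ contribute at most $2$. This proves \eqref{eq:three}.

By the Cauchy--Schwarz inequality and \eqref{eq:three}, the sum in Theorem~\ref{thm:BLM} for $Z=F(U)$ is at most
\[ \sum_f\varphi_f\Big(\sum_{u\in S_f}b_u\Big)^2\le2k^2\sum_f\varphi_f\sum_{u\in S_f}b_u^2\le6k^2\sum_u b_u^2.\qedhere \]
\end{proof}

\subsection{Correcting the loads}\label{sec:correct}

It is convenient for all loads to equal $1$. For each vertex $v$, add an auxiliary edge $\{v\}$ of weight $0$, and choose the values of $x^0,\dots,x^m$ on it so that
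\[ x^j(v)=1\qquad\text{for all $v\in V$ and $0\le j\le m$.} \]
This does not change any $x^j(uv)$. Auxiliary edges are never marked, so they have $\pi_e=0$.

Call a family $(F_v)_{v\in V}$ of functions $2^V\to\R$ \emph{tame} if $|F_v|=O(1)$ for all $v$ and there is a nonnegative matrix $B$, all of whose row sums and column sums are $O(1)$, such that
\[ |F_v(S)-F_v(S\triangle\{u\})|\le B_{vu}\qquad\text{for all }u,v\in V\text{ and }S\subseteq V. \]
If $(F_v)$ and $(F'_v)$ are tame, then so are $(F_v+F'_v)$ and $(F_vF'_v)$. Families of bounded constants are tame, and truncation to an interval containing $0$ preserves tameness. We apply these operations only $O(1)$ times.

Call an event \emph{likely} if it fails with probability $O\big(\exp(-\Omega(\beta^{-1/2}))\big)$, which is smaller than any fixed power of $\beta$. Since $q_v\ge1/2$, we have the following observation for every $0\le j\le m$ and $v\in V$.
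\begin{itemize}
\item[$(\ast)$] Suppose that $|F|=O(1)$ and that, for some nonrandom $\tau$, it is likely that $F(U)=\tau+O(\beta^{j+5/4})$. Then the same holds with $\tau$ replaced by $\E[F(U)\mid v\in U]$.
\end{itemize}

The next lemma says that averaging a tame family along a spread fractional matching makes it concentrated.

\begin{lemma}\label{lem:average}
Let $0\le j\le m$, let $(\delta_v)$ be tame, and let $\lambda_e,\mu_e$ be real numbers of absolute value $O(1)$. Define
\[ F_v(S)=\sum_{e\ni v}x^j_e\,\one[e\setminus\{v\}\subseteq S]\Big(\lambda_e+\mu_e\sum_{u\in e\setminus\{v\}}\delta_u(S)\Big). \]
Then $(F_v)$ is tame, and for each $v$ it is likely that $|F_v(U)-\E F_v(U)|\le\beta^{j+5/4}$.
\end{lemma}

\begin{proof}
Clearly $|F_v|=O(1)$. Let $B$ witness that $(\delta_v)$ is tame. Let $A$ be the symmetric matrix with $A_{vu}=x^j(uv)$ for $u\ne v$ and with zero diagonal. Its entries are at most $\beta^{2j+3}$, and its row and column sums are at most $k-1$. Replacing $S$ by $S\triangle\{u\}$ changes the term of $F_v$ indexed by $e$ by at most
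\[ O(x^j_e)\Big(\one[u\in e\setminus\{v\}]+\sum_{u'\in e\setminus\{v\}}B_{u'u}\Big). \]
Thus $F_v$ changes by $O((A+AB)_{vu})$. The matrix $A+AB$ has row and column sums $O(1)$, so $(F_v)$ is tame.

Since the column sums of $B$ are $O(1)$, every entry of $A+AB$ is $O(\beta^{2j+3})$. Hence the squares of the entries in any row sum to $O(\beta^{2j+3})$. Lemma~\ref{lem:conc} with $a=\beta^{j+5/4}$ completes the proof.
\end{proof}

We now define, for $j=0,\dots,m$ in turn, real numbers $\lambda_e^j$ and functions $\delta_v^j:2^V\to\R$. They determine the edge weights of level $j$,
\[ a_e^j(S)=\frac{x_e^j}{q_e}\,\one[e\subseteq S]\Big(\lambda_e^j+\sum_{u\in e}\delta_u^j(S)\Big), \]
as well as
\[ L_v^j(S)=\sum_{e\ni v}\frac{x_e^j}{q_e}\,\one[e\setminus\{v\}\subseteq S]\Big(\lambda_e^j+\sum_{u\in e}\delta_u^j(S)\Big),\qquad T_v^j=\sum_{i=0}^jL_v^i,\qquad \tau_v^j=\E[T_v^j(U)\mid v\in U]. \]
When $v\in S$, the number $T_v^j(S)$ is the total load that levels $0,\dots,j$ place on $v$.

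At level $0$, set $\delta_v^0=0$, and choose $\lambda_e^0\in[0,\gamma_0]$ with $x_e^0\lambda_e^0=\gamma_0x_e^0-\pi_e$. This is possible because $\pi_e\le x_e^0/(2k)$ and $\gamma_0\ge1/2$. At a level $j\ge1$, let $\delta_v^j(S)$ be the truncation of
\[ q_v\big(\tau_v^{j-1}-T_v^{j-1}(S)\big) \]
to the interval $[-\gamma_j/(2k),\,\gamma_j/(2k)]$, and put
\[ \lambda_e^j=\gamma_j-\sum_{u\in e}\E[\delta_u^j(U)\mid e\subseteq U]. \]
At every level, $\lambda_e^j+\sum_{u\in e}\delta_u^j(S)$ lies in $[0,2\gamma_j]$. Moreover, $\E a_e^0(U)=\gamma_0x_e^0-\pi_e$, and $\E a_e^j(U)=\gamma_jx_e^j$ for $j\ge1$. Writing $a_e=\sum_{j=0}^m a_e^j(U)$ and $\bar x=\sum_{j=0}^m\gamma_jx^j$, and using \eqref{eq:probs}, we have
\begin{equation}\label{eq:a}
0\le a_e\le4\bar x_e\qquad\text{and}\qquad\E a_e=\bar x_e-\pi_e.
\end{equation}

Each level reduces the fluctuation of the loads by a factor of about $\beta$.

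\begin{lemma}\label{lem:levels}
For $0\le j\le m$, the family $(T_v^j)$ is tame, and for each $v$ it is likely that
\[ T_v^j(U)=\tau_v^j+O(\beta^{j+5/4}). \]
\end{lemma}

\begin{proof}
For $j=0$, this follows from Lemma~\ref{lem:average} and $(\ast)$. Let $j\ge1$, and assume the statement for $j-1$. Then $(\delta_v^j)$ is tame. Separating the contribution of $\delta_v^j$, we write $L_v^j=\delta_v^jP_v+Q_v$, where
\begin{align*}
P_v(S)&=\sum_{e\ni v}\frac{x_e^j}{q_e}\,\one[e\setminus\{v\}\subseteq S],\\
Q_v(S)&=\sum_{e\ni v}\frac{x_e^j}{q_e}\,\one[e\setminus\{v\}\subseteq S]\Big(\lambda_e^j+\sum_{u\in e\setminus\{v\}}\delta_u^j(S)\Big).
\end{align*}
Lemma~\ref{lem:average} applies to both $(P_v)$ and $(Q_v)$. In particular they are tame, and hence so is $(T_v^j)$.

Fix $v$. We have $\E[P_v(U)\mid v\in U]=x^j(v)/q_v=1/q_v$. By Lemma~\ref{lem:average}, $(\ast)$, and the induction hypothesis, it is likely that all three of the following hold:
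\[ P_v(U)=\frac1{q_v}+O(\beta^{j+5/4}),\qquad Q_v(U)=\E Q_v(U)+O(\beta^{j+5/4}),\qquad T_v^{j-1}(U)=\tau_v^{j-1}+O(\beta^{j+1/4}). \]
The last error is smaller than $\gamma_j/(2k)$. On this event there is thus no truncation at $v$, and $\delta_v^j(U)/q_v=\tau_v^{j-1}-T_v^{j-1}(U)$. Consequently
\[ T_v^j(U)=T_v^{j-1}(U)+\delta_v^j(U)P_v(U)+Q_v(U)=\tau_v^{j-1}+\E Q_v(U)+O(\beta^{j+5/4}). \]
The first two terms on the right are nonrandom, so $(\ast)$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bite}]
Only the second assertion remains. The weights $a_e$ are supported on edges inside $U$, and the load they place on a vertex $v$ is $\one[v\in U]\,T_v^m(U)$. By \eqref{eq:a},
\[ q_v\tau_v^m=\sum_{e\ni v}\E a_e=1-\sum_{e\ni v}\pi_e=q_v, \]
so $\tau_v^m=1$. Call $v$ \emph{overloaded} if $T_v^m(U)>1+\beta^{m+1}$. By Lemma~\ref{lem:levels}, each vertex is overloaded with probability at most $\beta^{m+2}$.

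Discard the auxiliary edges and all edges that contain an overloaded vertex, and divide the remaining weights $a_e$ by $1+\beta^{m+1}$. The result is a fractional matching of $\cH[U]$. By \eqref{eq:a}, we have $\E\,w(a)=w(\bar x)-\E\,w(M)$. In expectation, discarding loses at most $4k\beta^{m+2}w(\bar x)$, and dividing loses at most $\beta^{m+1}w(\bar x)$. For $\beta\le1/(4k)$ we conclude that
\[ \E\,\nu_w^*(\cH[U])\ge(1-2\beta^{m+1})\,w(\bar x)-\E\,w(M).\qedhere \]
\end{proof}

\section{Packings, decompositions, and covers}\label{sec:gaps}

\subsection{Upper bounds}

Let $r\ge2$, and let $F$ be an $r$-graph with $f$ vertices, none of them isolated, and $k\ge2$ edges. Given an $r$-graph $G$ and a map $\chi:V(G)\to V(F)$, call a copy of $F$ in $G$ \emph{aligned} if $\chi$ maps it isomorphically onto $F$. We first describe what a cross-free matching in $\cH_F(G)$ looks like inside $G$.

\begin{lemma}\label{lem:aligned}
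There are a map $\chi:V(G)\to V(F)$ and a family $\cP$ of at least $\rho(\cH_F(G))/(k!\,f^f)$ edge-disjoint aligned copies of $F$ with the following property. Every aligned copy of $F$ in the union $G_\cP$ of the members of $\cP$ shares at least two edges with some member of $\cP$.
\end{lemma}

\begin{proof}
Take a largest cross-free ordered matching in $\cH_F(G)$, and fix an isomorphism from each of its members onto $F$. The ordering of a member then gives a numbering of $E(F)$. Keep the members that give a most frequent numbering. Choose $\chi$ uniformly at random, and let $\cP$ consist of the kept members on which $\chi$ agrees with the fixed isomorphism. Each kept member belongs to $\cP$ with probability $f^{-f}$, so $\cP$ has the required size for some $\chi$.

An edge of $G_\cP$ that $\chi$ maps to the $i$th edge of $F$ is the $i$th edge of the member of $\cP$ containing it. Hence an aligned copy whose edges lie in $k$ distinct members would cross the ordered matching.
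\end{proof}

If $F$ is complete, then every copy of $F$ in $G_\cP$ is aligned. Indeed, any two of its vertices lie in an edge, and $\chi$ is injective on every edge of $G_\cP$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:RS}]
Apply Lemma~\ref{lem:aligned} to $F=K_{r+1}^{(r)}$ and an $n$-vertex $r$-graph $G$. Two edges of a simplex determine it, so the only simplices in $G_\cP$ are the members of $\cP$. Thus $|\cP|\le\rs_r(n)$, and $\rho(\cH_F(G))=O(\rs_r(n))$. Since $\nu_F(G)\le n^r$, the bound follows from Theorem~\ref{thm:main} with $k=r+1$.
\end{proof}

For other $F$ we use the hypergraph removal lemma of Gowers~\cite{Gowers} and of Nagle, R\"odl, Schacht, and Skokan~\cite{NRS,RSk}, in the partite form proved by Tao~\cite{Tao}.

\begin{theorem}[Removal lemma]\label{thm:removal}
For every $F$ and $\ep>0$ there is $\delta>0$ such that the following holds. If an $n$-vertex $r$-graph with a map to $V(F)$ has at most $\delta n^f$ aligned copies of $F$, then some set of at most $\ep n^r$ edges meets all of them.
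\end{theorem}

\begin{lemma}\label{lem:rho}
For fixed $F$, every $n$-vertex $r$-graph $G$ satisfies $\rho(\cH_F(G))=o(n^r)$.
\end{lemma}

\begin{proof}
Take $\cP$ from Lemma~\ref{lem:aligned}. Two edges span at least $r+1$ vertices, so $G_\cP$ has at most $|\cP|\binom k2n^{f-r-1}=O(n^{f-1})$ aligned copies of $F$. By Theorem~\ref{thm:removal}, some $o(n^r)$ edges meet them all. The members of $\cP$ are edge-disjoint, so $|\cP|=o(n^r)$.
\end{proof}

Together with Theorem~\ref{thm:weighted}, this recovers Theorem~\ref{thm:HR}. For decompositions we also need to dispose of large cliques, which we do by the averaging argument of~\cite[Lemma~5.1]{BHKNW}.

\begin{proof}[Proof of Theorem~\ref{thm:decomp}(i)]
Let $\K_t(G)$ be the $t$-graph formed by the $t$-cliques of $G$. Put $w_i=\binom it c_t-c_i$ and $I=\{i>t:w_i>0\}$. Let $\cH$ have the $t$-cliques of $G$ as its vertices. For each $i\in I$ and each $i$-clique $Q$ of $G$, give $\cH$ an edge of weight $w_i$ consisting of the $t$-cliques in $Q$. A clique whose size exceeds $t$ and is not in $I$ can be split into its $t$-cliques at no extra cost. Therefore
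\begin{equation}\label{eq:CD}
\CD_t(G,\bc)=c_t|\K_t(G)|-\nu_w(\cH)\qquad\text{and}\qquad\CD_t^*(G,\bc)=c_t|\K_t(G)|-\nu_w^*(\cH).
\end{equation}
We may assume that $I\ne\emptyset$.

Fix $\ep>0$, and write $\sigma_i=w_i/\binom it\in(0,c_t]$ for $i\in I$. There is $b\in I$ such that $\sigma_i\le\sigma_b+\ep$ for all $i\in I$ with $i>b$. Indeed, if $I$ is finite, take its maximum, and otherwise take a large $b$ with $\sigma_b$ close to $\limsup\sigma_i$. Let $\cH'$ be the part of $\cH$ that comes from cliques of size at most $b$.

In an optimal fractional matching $x$ of $\cH$, replace each clique $Q$ of size $i>b$ by all its $b$-subsets, giving each the value $x_Q/\binom{i-t}{b-t}$. The loads do not change. The contribution of $Q$ to the weight changes from $x_Q\binom it\sigma_i$ to $x_Q\binom it\sigma_b$. Since $\sum_Qx_Q\binom{|Q|}{t}\le n^t$, we get $\nu_w^*(\cH)\le\nu_w^*(\cH')+\ep n^t$.

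After rescaling the weights, $\cH'$ is a layered hypergraph. Its layers are $\cH_{K_i^{(t)}}(\K_t(G))$ for $i\in I$ with $i\le b$, so $\rho(\cH')=o(n^t)$ by Lemma~\ref{lem:rho}. Theorem~\ref{thm:weighted} gives $\nu_w^*(\cH')\le\nu_w(\cH')+o(n^t)\le\nu_w(\cH)+o(n^t)$. As $\ep$ was arbitrary, the result follows from \eqref{eq:CD}.
\end{proof}

In random graphs, the role of Theorem~\ref{thm:removal} is played by the following result.

\begin{theorem}[Conlon and Gowers~\cite{CG}; see also~\cite{CGSS}]\label{thm:sparse_removal}
For every $s\ge3$ and $\delta>0$ there are $\delta',C'>0$ such that, for $p\ge C'n^{-2/(s+1)}$, the following holds with probability tending to $1$. Every subgraph of $G(n,p)$ with at most $\delta'n^sp^{\binom s2}$ copies of $K_s$ can be made $K_s$-free by deleting at most $\delta pn^2$ edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Choose $\delta$ small in terms of $s$ and $\ep$, take $\delta'$ and $C'$ from Theorem~\ref{thm:sparse_removal}, and let $C=\max\{1,C',2/\delta'\}$. Put $\mu=n^sp^{\binom s2}$. For $3\le j\le s$ we have
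\[ \frac{n^jp^{\binom j2}}{pn^2}=\big(np^{(j+1)/2}\big)^{j-2}. \]
This ratio tends to infinity when $j<s$, and it is at least $C$ when $j=s$.

For a triple $T$ of vertices, let $Y_T$ count the copies of $K_s$ in $G(n,p)$ that contain $T$, and put $Y=\sum_TY_T(Y_T-1)$. Sorting pairs of copies by the number $j$ of their common vertices gives
\[ \E Y=O\Big(\sum_{3\le j<s}\frac{\mu^2}{n^jp^{\binom j2}}\Big)=o\Big(\frac{\mu^2}{pn^2}\Big). \]
Thus, with probability tending to $1$, we have $Y=o(\mu^2/(pn^2))$, the graph $G(n,p)$ has at most $pn^2$ edges, and the conclusion of Theorem~\ref{thm:sparse_removal} holds. Assume all three.

Let $G\subseteq G(n,p)$, and take $\cP$ from Lemma~\ref{lem:aligned} with $F=K_s$. Then $|\cP|\le pn^2\le\mu/C$. Let $\mathcal T$ be the set of triangles that lie in members of $\cP$. Every $K_s$ in $G_\cP$ shares a triangle with a member of $\cP$. By the Cauchy--Schwarz inequality, the number of copies of $K_s$ in $G_\cP$ is at most
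\[ |\cP|+\sum_{T\in\mathcal T}(Y_T-1)\le|\cP|+\sqrt{|\mathcal T|\,Y}\le\frac\mu C+o(\mu)\le\delta'\mu. \]
So some $\delta pn^2$ edges meet all members of $\cP$, and $|\cP|\le\delta pn^2$. Hence $\rho(\cH_{K_s}(G))=O_s(\delta pn^2)$. Theorem~\ref{thm:main} with $k=\binom s2$ and $\alpha=1/k$ bounds the gap by $O_s(\delta^{1/k}pn^2)$, which is at most $\ep pn^2$ by the choice of $\delta$.
\end{proof}

A power saving for $\rho$ gives a power saving for the gap. Here is one example.

\begin{proposition}\label{prop:groups}
For every prime $p$ there is $c>0$ such that the following holds. Let $A_1,A_2,A_3\subseteq\mathbb F_p^d$, and put $N=p^d$. Let $\cH$ be the $3$-graph on the disjoint union of these sets whose edges are the triples in $A_1\times A_2\times A_3$ with sum $0$. Then $\nu^*(\cH)-\nu(\cH)=O(N^{1-c})$.
\end{proposition}

\begin{proof}
In a cross-free ordered matching, at least one sixth of the edges list the three parts in the same order. Write these edges as $(u_i,v_i,z_i)\in A_1\times A_2\times A_3$. If $u_i+v_j+z_h=0$, then two of the indices coincide, because the matching is cross-free. Two elements of an edge determine the third, so $i=j=h$. Blasiak et al.~\cite{BCC} proved that a family of zero-sum triples with this property has size $O(N^{1-c'})$ for some $c'=c'(p)>0$. Now apply Theorem~\ref{thm:main} with $\alpha=1/3$ and $\nu(\cH)\le N$.
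\end{proof}

\subsection{Lower bounds}

The next proposition shows that the inequality in Theorem~\ref{thm:main} fails for $\alpha>1/(k-1)$, and so completes the proof of that theorem.

\begin{proposition}\label{prop:sharp}
For every $k\ge3$ there are $k$-partite $k$-graphs $\cH$, with $\nu(\cH)$ arbitrarily large, such that $\rho(\cH)\le k!\,(k-1)$ and
\[ \nu^*(\cH)-\nu(\cH)=\Omega\big(\nu(\cH)^{1-1/(k-1)}\big). \]
\end{proposition}

\begin{proof}
Let $L$ be large, and let $\mathcal A$ be the set of vectors of $k$ positive integers with sum $L$. Put $N=|\mathcal A|=\binom{L-1}{k-1}$. The vertices of $\cH$ are the triples $(a,i,b)\in\mathcal A\times[k]\times\{0,1\}$. Such a vertex lies in part $i$ and has \emph{height} $a_i$. The edges contain one vertex from each part and are of two kinds.
\begin{itemize}
\item The \emph{inner} edges are the sets $\{(a,i,b_i):i\in[k]\}$ with $a\in\mathcal A$ and $b_1+b_2+b_3$ even. Their total height is $L$.
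\item The \emph{outer} edges are all the transversals whose total height is at least $L+1$.
\end{itemize}
Two inner edges with the same $a$ intersect, because changing every $b_i$ changes the parity of $b_1+b_2+b_3$. Every vertex lies in $2^{k-2}$ inner edges, so a uniform weighting of the inner edges gives $\nu^*(\cH)\ge2N$.

Let $M$ be a matching. The heights of all the vertices sum to $2NL$. Hence $2NL-L|M|$ is at least the number of uncovered vertices plus the number of outer edges in $M$. The matching has at most $N$ inner edges, so at least $kN$ vertices are uncovered or lie in outer edges of $M$. It follows that $2NL-L|M|\ge N$. Thus $N\le\nu(\cH)\le2N-N/L$, and the gap is at least $N/L=\Omega(N^{1-1/(k-1)})$.

Suppose that a cross-free ordered matching has more than $k!\,(k-1)$ edges. Then $k$ of them, say $e_1,\dots,e_k$, list the parts in the same order. Let $h_{ji}$ be the height of the vertex of $e_j$ in part $i$. No outer edge crosses the matching, so $\sum_ih_{\sigma(i)i}\le L$ for every permutation $\sigma$ of $[k]$. The average of these sums is the average total height of $e_1,\dots,e_k$, which is at least $L$. So every such sum equals $L$, and every $e_j$ is inner.

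Comparing permutations that differ by exchanging the values $1$ and $2$, we see that $h_{1i}-h_{2i}$ does not depend on $i$. These differences sum to $0$, so they all vanish. Therefore $e_1$ and $e_2$ are disjoint inner edges with the same $a$, a contradiction.
\end{proof}

For packings and decompositions, we follow Yuster~\cite{Yuster} and Balogh et al.~\cite{BHKNW} in placing many non-interacting copies of a small example. Using a partite example allows us to start from an arbitrary Ruzsa--Szemer\'edi system.

For $r\ge2$, let $J$ be the following graph. Take the vertex set $\mathbb Z_9$, join vertices that differ by $\pm1$ or $\pm2$, and add a clique $Z$ of $r-2$ new vertices adjacent to everything. Color $\mathbb Z_9$ by residues modulo $3$, and give each vertex of $Z$ its own color. This is a proper coloring with $r+1$ colors. The $(r+1)$-cliques of $J$ are the nine sets $Q_i=Z\cup\{i,i+1,i+2\}$, and two of them share $r$ vertices exactly when their indices are consecutive.

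Let $G$ be an $r$-graph whose vertices are colored with the same $r+1$ colors, so that no edge repeats a color. The vertices of $G\otimes J$ are the pairs $(v,a)\in V(G)\times V(J)$ in which $v$ and $a$ have the same color. A set of $r$ such pairs is an edge if the first coordinates form an edge of $G$ and the second coordinates form an $r$-clique of $J$. Note that $G\otimes J$ has at most $3|V(G)|$ vertices.

\begin{lemma}\label{lem:gadget}
Suppose that $G$ has exactly $N$ simplices and that they are pairwise edge-disjoint. Then, for $F=K_{r+1}^{(r)}$, we have $\nu_F^*(G\otimes J)-\nu_F(G\otimes J)\ge N/2$.
\end{lemma}

\begin{proof}
By projecting to the two coordinates, we see that the simplices of $G\otimes J$ correspond to the pairs $(S,Q_i)$, where $S$ is a simplex of $G$. Two of them share an edge exactly when they have the same $S$ and consecutive indices $i$. The conflicts between simplices thus form $N$ disjoint $9$-cycles, and $\nu_F(G\otimes J)=4N$. No edge lies in three simplices, so the constant weight $1/2$ gives $\nu_F^*(G\otimes J)\ge9N/2$.
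\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:RS}]
Take an $r$-graph attaining $\rs_r(n)$. Choose a random set of $\lfloor n/3\rfloor\ge r+1$ of its vertices, and color them randomly with $r+1$ colors. Keep the simplices that lie in this set and receive all the colors. Each simplex is kept with probability $\Omega_r(1)$, so for some outcome $\Omega_r(\rs_r(n))$ are kept. Apply Lemma~\ref{lem:gadget} to their union, and add isolated vertices if necessary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}(ii)]
Gowers and Janzer~\cite{GJ} proved that there is a graph on $\lfloor n/3\rfloor$ vertices with $n^{t-o(1)}$ copies of $K_{t+1}$, in which each $K_t$ lies in at most one $K_{t+1}$. Color its vertices randomly with $t+1$ colors, and delete the monochromatic edges. For some outcome, the remaining graph $G_0$ still has $n^{t-o(1)}$ copies of $K_{t+1}$.

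Take $r=t$, and let $G$ be the graph on the vertex set of $\K_t(G_0)\otimes J$ in which two pairs are adjacent if they are adjacent in both coordinates. Then $\K_t(G)=\K_t(G_0)\otimes J$, and $G$ has no clique of size $t+2$. By \eqref{eq:CD} and Lemma~\ref{lem:gadget},
\[ \CD_t(G,\bc)-\CD_t^*(G,\bc)\ge\big((t+1)c_t-c_{t+1}\big)\,n^{t-o(1)}. \]
Adding isolated vertices brings the order of $G$ up to $n$.
\end{proof}

\subsection{Covers}

In a cover, an edge may be reused any number of times. A sparse set of edges can therefore decide which $t$-cliques may be covered together, and no removal lemma detects such a set.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $m=\lfloor n/(5t)\rfloor\ge1$. Take a complete $t$-partite graph with parts $V_1,\dots,V_t$ of size $5m$, and place $m$ disjoint $5$-cycles inside $V_1$. Add isolated vertices to obtain an $n$-vertex graph $G$.

There are $(5m)^t$ cliques that consist of an edge inside $V_1$ and one vertex from each other part. Give each of them weight $1/2$. Every $t$-clique of $G$ has one or two vertices in $V_1$. In the first case it lies in two of the weighted cliques, and in the second case it lies in $5m$ of them. Hence $\CC_t^*(G)\le\frac12(5m)^t$.

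Now fix one of the $5$-cycles $P$ and a transversal $S$ of $V_2,\dots,V_t$. Consider the five $t$-cliques $S\cup\{v\}$ with $v\in P$. A clique of $G$ contains at most two of them, so a cover needs three cliques for the pair $(P,S)$. No clique serves two different pairs. Therefore $\CC_t(G)\ge3m(5m)^{t-1}=\frac35(5m)^t$, and the gap is at least $\frac1{10}(5m)^t$.
\end{proof}

\end{document}
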